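\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}

\title{On Brown Measures That Cannot Be Approximated by Finite Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a finitely generated residually finite group $G$ and an element $a-b\in\Z[G]$ that is nilpotent in every finite quotient, although its Brown measure is uniform on the unit circle. In free groups, and in all finitely generated residually finite large groups, we show that the normalized multiplicity of the eigenvalue $0$ along a residual chain can have any limit in $[0,1]$, or no limit. A finitely generated solvable linear group in characteristic zero satisfies Brown measure approximation only if it is virtually abelian. We also show that determinant approximation fails in free groups, even for an invertible operator.
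\end{abstract}

\section{Introduction}
Let $G$ be a residually finite group and $A\in\Mat_n(\C[G])$. For a normal subgroup $N$ of finite index, let $A_N$ be the operator of right multiplication by $A$ on $\C[G/N]^n$. Put
\[
\mu_{A_N}=\frac{1}{|G:N|}\sum_{\lambda}\delta_\lambda ,
\]
where $\lambda$ runs through the eigenvalues of $A_N$ with algebraic multiplicity. A \emph{residual chain} is a decreasing sequence $(N_i)$ of such subgroups with trivial intersection. It is \emph{cofinal} if every subgroup of finite index contains some $N_i$. We write $A_i=A_{N_i}$, and $\mu_A$ for the Brown measure of $A$ acting on $\ell^2(G)^n$. Boschheidgen \cite{Bos} posed three questions.
\begin{itemize}
\item[(1)] Is the sequence $\mu_{A_i}(\{0\})$ convergent?
\item[(2)] If so, do all residual chains give the same limit?
\item[(3)] Is $\mu_A$ the weak limit of the measures $\mu_{A_i}$?
\end{itemize}

For normal $A$ all three answers are positive, by the approximation theorems of L\"uck \cite{Lu94} and Jaikin-Zapirain \cite{Jai}. Boschheidgen proved the same for all matrices over finitely generated abelian groups. His main theorem concerns the standard generators $a,b$ of the Heisenberg group and the congruence chain of level $p^i$, with $p$ an odd prime. It states that for $A=a-b$ the masses $\mu_{A_i}(\{0\})$ tend to $p/(p+1)$, while $\mu_A(\{0\})=0$. This refutes (2) and (3), but not (1).

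Kammeyer \cite{Kam} recently used the element $1-2(a-b)$ of the same group ring to disprove the determinant approximation conjecture. Exact limits of the determinants in this example are reported in \cite[Appendix J.5]{EPOCH}. These results concern particular chains in one nilpotent group. They leave open whether a better chain always recovers the Brown measure, and what happens in groups without Heisenberg subgroups, such as free groups.

Our first theorem replaces $p/(p+1)$ by the largest possible value $1$. This value is attained exactly, and in every finite quotient.

\begin{theorem}\label{thm:all}
There are a residually finite solvable group $G$ with three generators and elements $a,b\in G$ such that $A=a-b$ is nilpotent in $\Z[G/N]$ for every normal subgroup $N$ of finite index, while $\mu_A$ is the uniform probability measure on the unit circle. In particular, $\mu_{A_i}=\delta_0$ for every residual chain and every $i$.
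\end{theorem}

We then turn to free groups. If $a,b$ are free generators, the Brown measure of $a-b$ is the oriented Kesten--McKay law, with density
\begin{equation}\label{eq:km}
\frac{4}{\pi(4-|z|^2)^2}\qquad\text{on } |z|\le\sqrt2,
\end{equation}
see \cite[Example 5.5]{HL}. He and Huang \cite{HH} proved that the eigenvalues of random $2$-regular digraphs converge to this law. Finite quotients can behave very differently.

\begin{theorem}\label{thm:free}
Let $F$ be free with basis $x_1,\dots,x_r$, $r\ge2$, and let $A=\sum_j c_jx_j\in\C[F]$ with $\sum_jc_j=0$. Then $F$ has a residual chain for which every $A_i$ is nilpotent.
\end{theorem}

A group is \emph{large} if a subgroup of finite index maps onto a nonabelian free group. The next theorem answers question (1) negatively and shows that every limit in $[0,1]$ occurs, for one fixed element.

\begin{theorem}\label{thm:large}
Let $G$ be a finitely generated, residually finite, large group. There are $a,b\in G$, freely generating a free subgroup, such that $A=a-b$ has the following property. For every sequence $(\alpha_i)$ in $[0,1]$ there is a cofinal residual chain of $G$ with
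\[
\bigl|\mu_{A_i}(\{0\})-\alpha_i\bigr|<1/i\qquad\text{for all } i\ge1 .
\]
If $G$ is free of rank two, any basis $a,b$ has this property.
\end{theorem}

For two broad classes of groups we obtain a classification.

\begin{theorem}\label{thm:class}
Let $G$ be a finitely generated residually finite group that is either large, or virtually solvable and linear in characteristic zero. Then question \textup{(3)} has a positive answer for all matrices and all residual chains if and only if $G$ is virtually abelian. If $G$ is large or virtually polycyclic, and not virtually abelian, then \textup{(2)} and \textup{(3)} fail already for an element $a-b$ with $a,b\in G$.
\end{theorem}

This covers, for example, the fundamental groups of all closed $3$-manifolds \cite{AFW} and all finitely generated Coxeter groups \cite{MV}. We do not know whether the first assertion holds for every finitely generated residually finite group.

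Following Kammeyer's passage from $A$ to $1-2A$, we also get new failures of determinant approximation. Let $\Delta$ denote the Fuglede--Kadison determinant. For $B\in\Z[G]$ with $B_N$ invertible, put $\Delta_N(B)=|\det B_N|^{1/|G:N|}$. This number is always at least $1$.

\begin{corollary}\label{cor:det}
\begin{itemize}
\item[\textup{(a)}] In Theorem \ref{thm:all}, the element $B=1-2a+2b$ satisfies $\Delta(B)=2$, but $\Delta_N(B)=1$ for every $N$.
\item[\textup{(b)}] Over the free group $F$ of rank three, $B=1-2x_1+x_2+x_3$ is invertible on $\ell^2(F)$ and $\Delta(B)=2$, but $\Delta_{N_i}(B)=1$ for all members of some residual chain.
\item[\textup{(c)}] In Theorem \ref{thm:large}, the element $B=1-2a+2b$ satisfies $\Delta(B)\ge2$, but $\Delta_{N_i}(B)\to1$ along a cofinal chain.
\end{itemize}
\end{corollary}

Kerr and Li \cite[Theorem 7.3]{KL} proved determinant approximation for elements that are invertible in the full group $C^*$-algebra. By (b), the reduced $C^*$-algebra cannot replace the full one; this case is discussed in \cite[Section 1.2]{Kam}. Part (c) applies to surface groups and to hyperbolic $3$-manifold groups.

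\section{Preliminaries}
For $A\in\C[G]$ we abbreviate $\nu(N)=\mu_{A_N}(\{0\})$. Suppose that $A$ is supported on a subgroup $H$. Since regular representations restrict to multiples of regular representations, $\mu_A$ and $\Delta(A)$ may be computed over $H$, and $\mu_{A_N}$ may be computed in $H/(H\cap N)$.

\subsection{Brown measure}
Let $\tau$ be the canonical trace on the von Neumann algebra of $G$, and let $\Delta(A)=\exp\tau(\log|A|)$. The determinant $\Delta$ is multiplicative, and it is monotone on positive operators. The Brown measure of $A\in\C[G]$ is the probability measure determined by
\begin{equation}\label{eq:brown}
\log\Delta(A-\lambda)=\int_{\C}\log|z-\lambda|\,d\mu_A(z)\qquad(\lambda\in\C).
\end{equation}
It is supported in the spectrum of $A$. The measure $\mu_{A^n}$ is its image under $z\mapsto z^n$, and $\int z^n\,d\mu_A=\tau(A^n)$. For these facts see \cite{Bro}.

\subsection{Elements of the form \texorpdfstring{$t(\zeta-s)$}{t(z-s)}}
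We have $a-b=t(1-s)$ with $t=a$ and $s=a^{-1}b$. More generally, let $t,s\in G$, let $\zeta\in\C$ with $|\zeta|=1$, and put
\[
A=t(\zeta-s),\qquad s_j=t^{-j}st^j .
\]
Moving all factors $t$ to the left, as in \cite[Section 4.2]{Bos}, gives
\begin{equation}\label{eq:power}
A^n=t^n(\zeta-s_{n-1})\cdots(\zeta-s_0).
\end{equation}

\begin{lemma}\label{lem:noatom}
If $s$ has infinite order, then $\int\log|z|\,d\mu_A=0$, and hence $\mu_A(\{0\})=0$. Consequently \textup{(3)} fails for any chain such that $\limsup_i\mu_{A_i}(\{|z|\le\epsilon\})$ has a positive lower bound independent of $\epsilon>0$.
\end{lemma}

\begin{proof}
The spectral measure of $s$ is uniform on the unit circle, so $\Delta(A)=\Delta(\zeta-s)=1$ by Jensen's formula. Now use \eqref{eq:brown} with $\lambda=0$. The last statement follows from the Portmanteau theorem.
\end{proof}

\begin{lemma}\label{lem:char}
Suppose that $s$ lies in an abelian subgroup $V$ normalized by $t$. Let $\bar V=V/(V\cap N)$, and let $n\ge1$ satisfy $t^n\in N$. Then $A_N^n$ is diagonalizable, and its eigenvalues are the numbers
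\[
\prod_{j=0}^{n-1}\bigl(\zeta-\chi(s_j)\bigr),
\]
where each character $\chi$ of $\bar V$ is counted $|G:N|/|\bar V|$ times. For $\zeta=1$, the mass $\nu(N)$ is therefore the proportion of characters with $\chi(s_j)=1$ for some $j\in\Z$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:power} and decompose $\C[G/N]$ under $\bar V$. The sequence $(s_j)$ is $n$-periodic modulo $N$.
\end{proof}

In the Heisenberg example, $s_j=sc^{-j}$ with $c$ central, and $\bar V=(\Z/p^i)^2$. The proportion in Lemma \ref{lem:char} tends to the measure of $\{(x,y)\in\Z_p^2: x\in y\Z_p\}$, which is $p/(p+1)$. This recovers Boschheidgen's theorem.

\section{The Virtually Abelian Case}
The positive half of Theorem \ref{thm:class} is a small extension of \cite[Theorem 1.1]{Bos}.

\begin{proposition}\label{prop:va}
For finitely generated virtually abelian groups, questions \textup{(1)}, \textup{(2)} and \textup{(3)} have positive answers.
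\end{proposition}

\begin{proof}
We first show that some member of a given residual chain is abelian. Let $L$ be an abelian normal subgroup of finite index. The groups $N_iL$ are all equal for $i\ge i_0$, say. For $g\in N_{i_0}$ and $v\in L$, the commutator $[v,g]$ depends only on the coset $gL$. It therefore lies in every $N_i$, so it is trivial. Thus the centre of $N_{i_0}$ has finite index, and $[N_{i_0},N_{i_0}]$ is finite by Schur's theorem. Some $N_l$ with $l\ge i_0$ meets this finite group trivially, and then $N_l$ is abelian.

Now view $\C[G]^n$ as a free left $\C[N_l]$-module. Right multiplication by $A$ is given by a matrix $\tilde A$ over $\C[N_l]$. We have $\mu_{\tilde A}=|G:N_l|\,\mu_A$, and $\mu_{\tilde A_i}=|G:N_l|\,\mu_{A_i}$ for $i\ge l$. The abelian case applies to $\tilde A$.
\end{proof}

\section{A counterexample for all finite quotients}
Let $\theta=(1+\sqrt5)/2$, and let $V$ be the additive group of $\Z[\theta]$. Define
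\[
H=V\rtimes\langle t\rangle,\qquad t^{-1}vt=\theta v .
\]
Let $s\in V$ be the number $1$, so that $s_j=\theta^j$ and $H=\langle t,s\rangle$. In this section $a=t$, $b=ts$ and $A=a-b=t(1-s)$.

\subsection{A nilpotent element modulo powers of \texorpdfstring{$3$}{3}}
The following lemma is a classical property of the Fibonacci recurrence.

\begin{lemma}\label{lem:fib}
Every homomorphism $\ell\colon V\to\Z/3^k$ vanishes on some $\theta^j$.
\end{lemma}

\begin{proof}
We may assume that $\ell$ is onto and $k\ge1$. The ring $V/3V$ is the field $\F_9$. Since $\theta^4=2+3\theta\equiv-1$, the element $\theta$ generates $\F_9^\times$. Hence $\ell(\theta^{j_0})\equiv0\pmod 3$ for some $j_0$.

We have $\theta^8=1+3\lambda$ with $\lambda=4+7\theta$, and the residue of $\lambda$ is not in $\F_3$. So $\theta^{j_0}$ and $\lambda\theta^{j_0}$ form a basis of $\F_9$ over $\F_3$, and $\ell(\lambda\theta^{j_0})\not\equiv0\pmod3$.

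Suppose that $j\equiv j_0\pmod 8$ and $\ell(\theta^j)\equiv0\pmod{3^i}$, where $1\le i<k$. By the binomial theorem, for $c\in\{0,1,2\}$,
\[
\ell\bigl(\theta^{\,j+8\cdot3^{i-1}c}\bigr)\equiv\ell(\theta^j)+c\,3^i\,\ell(\lambda\theta^{j_0})\pmod{3^{i+1}} .
\]
One choice of $c$ makes the right side zero. The lemma follows by induction on $i$.
\end{proof}

By Lemma \ref{lem:char}, $A$ is therefore nilpotent in every finite quotient of $H$ in which the image of $V$ is a $3$-group.

\subsection{The Brown measure}
The next statement also follows from Deninger's determinant formula for crossed products \cite{Den}. We give a direct proof.

\begin{lemma}\label{lem:circle}
The measure $\mu_A$ is the uniform probability measure on the unit circle.
\end{lemma}

\begin{proof}
On the dual torus $\widehat V$ put $P_n(\chi)=\prod_{j=0}^{n-1}(1-\chi(s_j))$. By \eqref{eq:power}, the operator $|A^n|$ has the same distribution as the function $|P_n|$. Multiplication by $\theta$ has no finite orbit on $V\setminus\{0\}$, so it acts ergodically on $\widehat V$. Since $\int\log|1-\chi(s)|\,d\chi=0$, the ergodic theorem gives $\frac1n\log|P_n|\to0$ in $L^1$.

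For $|\lambda|=1$ we have $|A^n-\lambda|^2\le2+2|A^n|^2$, and so
\[
\log\Delta(A^n-\lambda)\le\log2+\int\log^+|P_n|\,d\chi=o(n).
\]
By \eqref{eq:brown}, the average of the left side over $|\lambda|=1$ is $n\int\log^+|z|\,d\mu_A$. Thus $\mu_A$ is supported in the closed unit disc. By Lemma \ref{lem:noatom} it is supported on the unit circle. Finally $\int z^n\,d\mu_A=\tau(A^n)=0$ for $n\ge1$, so $\mu_A$ is uniform.
\end{proof}

\subsection{Removing the other finite quotients}
We now enlarge $H$ so that only the quotients above survive. The construction is a diagonal product in the style of B.~H.~Neumann \cite{Neu}. The commutator argument goes back to Gruenberg's study of wreath products \cite{Gru}.

\begin{proof}[Proof of Theorem \ref{thm:all}]
For $k\ge1$ let
\[
W_k=(H/3^kV)\wr\Z/k .
\]
Map $H$ to the coordinate $0$ of the base group of each $W_k$. This embeds $H$ in $\prod_kW_k$. Let $u$ be the element whose $k$-th component is the generator $1$ of $\Z/k$, and put
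\[
G=\langle t,s,u\rangle\le\prod_{k\ge1}W_k .
\]
Each $W_k$ is finitely generated, virtually abelian, and solvable of derived length at most three. Hence $G$ is residually finite and solvable. The Brown measure of $A$ is given by Lemma \ref{lem:circle}.

Let $N\unlhd G$ have finite index, and choose $m\ge1$ with $u^m\in N$. We claim that every $v\in3^mV$ commutes with $u^{-m}tu^m$. If $k$ divides $m$, the $k$-th component of $v$ is trivial. If $k$ does not divide $m$, the $k$-th components of the two elements lie in different coordinates of the base group. This proves the claim.

It follows that $[v,t]=(\theta-1)v$ lies in $N$. As $\theta-1$ is a unit of $\Z[\theta]$, we obtain $3^mV\le N$. By Lemmas \ref{lem:char} and \ref{lem:fib}, $A$ is nilpotent modulo $N$.
\end{proof}

\section{Counterexamples in free groups}

\subsection{Layers}\label{sec:layers}
Let $F$ be free on $x_1,\dots,x_r$, and let $\deg\colon F\to\Z$ send every $x_j$ to $1$. Fix $M\unlhd F$ of finite index $n_0$, and put
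\[
K=M\cap\ker\deg,\qquad \Gamma=F/K,\qquad D=(\ker\deg)/K,\qquad d=|D| .
\]
The group $\Gamma$ embeds in $F/M\times\Z$. So $D$ is finite, and $\sigma=x_1^{n_0}K$ is central in $\Gamma$. We call $Dx_1^j$ the \emph{$j$-th layer} of $\Gamma$. Right multiplication by any generator maps each layer to the next one. For $k\ge1$ put
\[
M_k=M\cap\deg^{-1}(kn_0\Z).
\]
Then $F/M_k=\Gamma/\langle\sigma^k\rangle$ consists of $kn_0$ layers arranged in a cycle. The size $d$ of a layer does not depend on $k$.

\subsection{Nilpotent elements}
Let $A$ be as in Theorem \ref{thm:free}. The \emph{girth} of a subgroup of $F$ is the length of its shortest nontrivial element. The next proof combines the Magnus embedding with the fact that a shift register sequence of maximal period contains long runs of zeros.

\begin{proposition}\label{prop:inherit}
Suppose that $A$ is nilpotent in $\C[F/M]$. Then $F$ has a normal subgroup $M'\le M$ of finite index and strictly larger girth such that $A$ is nilpotent in $\C[F/M']$.
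\end{proposition}

\begin{proof}
Let $A^L=0$ in $\C[F/M]$, with $L\ge1$. All words occurring in $A^L$ are positive of length $L$. Two such words agree modulo $M$ if and only if they agree modulo $K$. Hence $A^L=0$ in $\C[\Gamma]$.

Let $\Lambda=\F_2[\Gamma]^r$ be the left $\Gamma$-module of $1$-chains of the Cayley graph of $\Gamma$. For $w\in F$, let $\partial w\in\Lambda$ be the path that $w$ traces from the identity. Then $w\mapsto(\partial w,wK)$ is a homomorphism $F\to\Lambda\rtimes\Gamma$.

Let $q=2^h$, let $f\in\F_2[X]$ be the minimal polynomial of a generator of $\F_q^\times$, and put $W=\Lambda/f(\sigma)\Lambda$. This is a finite vector space over $\F_q=\F_2[\sigma]/(f(\sigma))$, on which $\sigma^{q-1}$ acts trivially. We obtain a homomorphism
\[
F\longrightarrow E=W\rtimes(F/M_{q-1})
\]
to a finite group. Let $M'\le M$ be its kernel. We show that $M'$ has the required properties when $h$ is large.

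A shortest nontrivial element $w$ of $M$ traces a cycle without repeated edges in the Cayley graph of $F/M$. Therefore $\partial w\ne0$. Since $\Lambda$ is a free $\F_2[\sigma^{\pm1}]$-module, $\partial w$ is not divisible by $f(\sigma)$ once $h$ is large. There are finitely many such $w$, so $M'$ has larger girth than $M$ for large $h$.

For a character $\chi$ of $W$, let $e_\chi\in\C[W]$ be the associated idempotent. The elements $e_\chi y$, with $y\in F/M_{q-1}$, form a basis of $\C[E]$. A word $w\in F$ acts on the right by
\[
e_\chi y\longmapsto\chi(y\cdot\partial w)\,e_\chi\, y\bar w,
\]
where $\bar w=wM_{q-1}$. Fix $\chi$. For each $y\in D$ and each positive word $w$ of length $L$, the map $\gamma\mapsto\chi(\gamma\, y\cdot\partial w)$ is a homomorphism $(\F_q,+)\to\{\pm1\}$. There are at most $dr^L$ such maps. If $h>dr^L$, their common kernel contains some $\gamma\neq0$, and $\gamma=\sigma^j$ for some $j$.

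Thus $A^L$ acts on each $e_\chi\sigma^jy$, $y\in D$, with all phases equal to $1$. Since $A^L=0$ in $\C[\Gamma]$, it annihilates these vectors. The set $\sigma^jD$ is a whole layer, and a suitable power of $A$ sends any basis vector $e_\chi y'$ into the span of $e_\chi\sigma^jD$. So $A$ is nilpotent in $\C[E]$, and hence in the subalgebra $\C[F/M']$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free}]
The element $A$ vanishes in $\C[F/F]$. Start from $M=F$ and apply Proposition \ref{prop:inherit} repeatedly. The girths tend to infinity, so the resulting chain has trivial intersection.
\end{proof}

\subsection{Prescribing the multiplicity of zero}
From now on $r=2$, $a=x_1$, $b=x_2$ and $A=a-b$. We no longer assume anything about $A$ modulo $M$. Put
\[
M_{k,m}=[M_k,M_k]\,M_k^m .
\]
This is a normal subgroup of finite index in $F$, contained in $M$.

\begin{proposition}\label{prop:range}
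For every $M$, every $\alpha\in[0,1]$ and every $\epsilon>0$, there are $k,m\geq1$ with $|\nu(M_{k,m})-\alpha|<\epsilon$.
\end{proposition}

We first express $\nu(M_{k,m})$ through a product of random matrices. Let $C_m$ be the group of complex $m$-th roots of unity. The regular representation of $F/M_{k,m}$ is the sum of the representations induced from the characters $M_k\to C_m$.

Label the edges of the Cayley graph of $F/M_k$ by elements of $C_m$. Let $a$ and $b$ act on $\C[F/M_k]$ by moving along an edge and multiplying by its label. This representation is induced from the holonomy character of the fundamental group $M_k$ of the graph. The map from labellings to characters is a surjective homomorphism. So independent uniform labels give a uniformly distributed character.

Identify the $j$-th layer with $D$ by $ya^j\mapsto y$. Let $g_j=a^jba^{-j-1}K\in D$, and note that $g_{j+n_0}=g_j$. The element $A$ maps layer $j$ to layer $j+1$ by the matrix $L_j$ given on row vectors $v\in\C^D$ by
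\begin{equation}\label{eq:layer}
(vL_j)(y)=\xi_j(y)\,v(y)-\eta_j(y)\,v(yg_j^{-1}).
\end{equation}
Here the $\xi_j(y)$ and $\eta_j(y)$ are the edge labels. The matrices
\[
B_i=L_{(i-1)n_0}\cdots L_{in_0-1}\qquad(i\ge1)
\]
are independent and identically distributed. Put $P_k=B_1\cdots B_k$ and $P_0=\mathrm{Id}$. In our representation $A$ is block cyclic, with characteristic polynomial $\det(X^{kn_0}-P_k)$. If $\operatorname{mult}_0$ denotes the algebraic multiplicity of $0$, then
\begin{equation}\label{eq:zk}
\nu(M_{k,m})=\nu_k:=\tfrac1d\,\mathbb{E}\bigl[\operatorname{mult}_0(P_k)\bigr]\qquad(k\ge1).
\end{equation}
We also put $\nu_0=0$.

The key point is that sixth roots of unity can always produce complete cancellation. The proof is a variant of the descent argument for Ducci sequences.

\begin{lemma}\label{lem:mortal}
There are $l\ge1$ and a choice of labels in $C_6$ such that $P_l=0$.
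\end{lemma}

\begin{proof}
Let $\mathcal O=\Z[C_6]\subset\C$ be the ring of Eisenstein integers. For nonzero $x,x'\in\mathcal O$ we have two facts.
\begin{itemize}
\item[(i)] Some $\eta\in C_6$ satisfies $|x-\eta x'|<\max(|x|,|x'|)$.
\item[(ii)] Some $\eta\in C_6$ satisfies $0<|x-\eta x'|\le\max(|x|,|x'|)$.
\end{itemize}
For (i), make the angle between $x$ and $\eta x'$ at most $\pi/6$. Then
\[
|x-\eta x'|^2\le|x|^2+|x'|^2-\sqrt3\,|x||x'|<\max(|x|,|x'|)^2 .
\]
This also gives (ii), unless $x=\eta x'$. In that case multiply $\eta$ by $e^{i\pi/3}$, which makes $|x-\eta x'|=|x|$.

We claim that every $v\in\mathcal O^D$, starting in any layer $j$, is sent to zero by a suitably labelled product $L_jL_{j+1}\cdots L_{j'}$. Take all $\xi$-labels equal to $1$. Suppose $v\ne0$, and let $S$ be its support.

If $Sg_j\ne S$, apply (ii) at every $y$ where both terms of \eqref{eq:layer} are nonzero. The new vector has the strictly larger support $S\cup Sg_j$, and its maximum norm is no larger. This can happen fewer than $d$ times in a row.

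If $Sg_j=S$, then both terms of \eqref{eq:layer} are nonzero on $S$, and both vanish outside $S$. By (i) we can strictly decrease the maximum norm. The square of this norm is a nonnegative integer, so the claim follows.

Use the claim to annihilate the first standard basis vector. Use further layers to annihilate the current image of the second basis vector, and so on. After $d$ rounds the product is zero. Adding layers makes its length a multiple of $n_0$.
\end{proof}

\begin{lemma}\label{lem:step}
For all $k\ge0$ we have $\nu_{k+1}\le\nu_k+dn_0/m$.
\end{lemma}

\begin{proof}
Condition on $P_k$, and let $e=\operatorname{mult}_0(P_k)$. The coefficient of $X^e$ in $\det(X-P_kB_{k+1})$ is a polynomial of total degree at most $dn_0$ in the labels of $B_{k+1}$. Formally substitute $1$ for all $\xi$-labels and $0$ for all $\eta$-labels. Then $B_{k+1}$ becomes the identity, and the coefficient is nonzero. So this is not the zero polynomial.

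By the Schwartz--Zippel lemma it vanishes at a uniform point with coordinates in $C_m$ with probability at most $dn_0/m$. Outside this event, $\operatorname{mult}_0(P_{k+1})\le e$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:range}]
Fix a multiple $m$ of $6$ with $dn_0/m<\epsilon$. By Lemma \ref{lem:mortal}, the events $B_{il+1}\cdots B_{(i+1)l}=0$, for $i\ge0$, have the same positive probability. They are independent, so the probability that $P_k=0$ tends to $1$. Hence $\nu_k\to1$.

Let $k\ge1$ be least with $\nu_k>\alpha-\epsilon$. Then $\nu_{k-1}\le\alpha$, also when $k=1$. Lemma \ref{lem:step} gives $\nu_k<\alpha+\epsilon$. Now use \eqref{eq:zk}.
\end{proof}

\subsection{Large groups}
We use two standard theorems on a finitely generated free group $\Phi$, see \cite{LS}. By Hall's theorem, each finitely generated subgroup of $\Phi$ is a free factor of a subgroup of finite index. By Kurosh's theorem, if $F$ is a free factor of $\Phi$ and $U\le\Phi$, then $F\cap U$ is a free factor of $U$. We also use that two nontrivial normal subgroups of a nonabelian free group do not commute.

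\begin{proposition}\label{prop:extend}
Let $G$ be finitely generated and large. Then $G$ has a free subgroup $F$ with basis $a,b$ and the following property. For every $N_0\unlhd G$ of finite index there is $M\unlhd F$ of finite index such that every $M_{k,m}$ equals $N\cap F$ for some $N\unlhd G$ of finite index with $N\le N_0$.
\end{proposition}

\begin{proof}
Choose $G_0\unlhd G$ of finite index and an epimorphism $\pi\colon G_0\to\Phi$ onto a nonabelian free group. Let $R=\ker\pi$, let $S\ge G_0$ be the normalizer of $R$ in $G$, and put $\bar S=S/R$. Then $\Phi$ is normal of finite index in $\bar S$.

Let $P$ be the intersection of $G_0$ with the finitely many conjugates $R^g\ne R$. No such conjugate is contained in $R$, because a power of $g$ normalizes $R$. So each of them is a normal subgroup of $G_0$ with nontrivial image in $\Phi$. The group $P$ contains their iterated commutator. Hence $\pi(P)$ is a nontrivial normal subgroup of $\Phi$.

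\emph{Choice of $a$ and $b$.} Take $1\ne x\in\pi(P)$. By Hall's theorem, a subgroup of finite index in $\Phi$ contains $x$ and maps to $\Z$ with $x\mapsto1$. Let $\Phi_0$ be its normal core in $\bar S$. A power $\bar a$ of $x$ lies in $\Phi_0$ and has nonzero class in $\Phi_0^{\mathrm{ab}}$. Write this class as $e$ times a primitive vector, with $e\ge1$.

Choose $1\ne\bar s\in\pi(P)\cap[\Phi_0,\Phi_0]$, and put $\bar b=\bar a\bar s$. The elements $\bar a,\bar s$ do not lie in a common cyclic subgroup of $\Phi_0$, as their classes in $\Phi_0^{\mathrm{ab}}$ show. So $\bar a,\bar b$ freely generate a free group. Lift them to $a,b\in P$. Then $\pi$ is injective on $F=\langle a,b\rangle$, and we identify $F$ with $\pi(F)$.

\emph{Choice of $M$.} By Hall's theorem, $F$ is a free factor of a subgroup $\Phi_1$ of finite index in $\Phi_0$. Take the preimage of $N_0\cap F$ under a retraction $\Phi_1\to F$, and let $U$ be its normal core in $\bar S$. Put $M=U\cap F$ and $n_0=|F:M|$. Note that $M\le N_0$.

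\emph{Choice of $N$.} Given $k$ and $m$, put
\[
U_k=U\cap[\Phi_0,\Phi_0]\,\Phi_0^{ekn_0},\qquad U_{k,m}=[U_k,U_k]\,U_k^m .
\]
Both groups are normal of finite index in $\bar S$. The class of $w\in F$ in $\Phi_0^{\mathrm{ab}}$ is $\deg w$ times the class of $\bar a$. Therefore $U_k\cap F=M_k$. By Kurosh's theorem $M_k$ is a retract of $U_k$, and so $U_{k,m}\cap F=M_{k,m}$.

Let $\tilde U\unlhd S$ be the preimage of $U_{k,m}$, and put $N=N_0\cap\bigcap_{g\in G}\tilde U^g$. If $g\in S$, then $\tilde U^g=\tilde U$. If $g\notin S$, then $\tilde U^g\ge R^g\ge P\ge F$. Hence $N\cap F=N_0\cap M_{k,m}=M_{k,m}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Take $a,b$ from Proposition \ref{prop:extend}. If $G$ is free of rank two, the conclusion of that proposition holds for any basis, with $M=N_0$.

Enumerate the normal subgroups of finite index in $G$ as $J_1,J_2,\dots$, and start with $N_0=G$. By Propositions \ref{prop:range} and \ref{prop:extend} we can choose successively $N_i\unlhd G$ of finite index with
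\[
N_i\le N_{i-1}\cap J_i,\qquad|\nu(N_i)-\alpha_i|<1/i .
\]
This chain is cofinal. Its intersection is trivial because $G$ is residually finite.
\end{proof}

\section{Counterexamples in linear groups}

\begin{theorem}\label{thm:linear}
Let $G\le\GL_d(\C)$ be finitely generated, and suppose that $G$ has a solvable subgroup that is not virtually abelian. Then \textup{(3)} fails for some element $A=t(\zeta-s)$ with $t,s\in G$ and $|\zeta|=1$. If $G\le\GL_d(\Z)$, one can take $\zeta=1$, and then \textup{(2)} fails as well.
\end{theorem}

\begin{proof}
By Cassels' embedding theorem \cite{Cas}, we may assume that $G\le\GL_d(\Z_p)$ for an odd prime $p$. Put $\mathfrak m=\Mat_d(\Z_p)$ and $N_k=G\cap(1+p^k\mathfrak m)$. For $k\ge1$, the logarithm is a bijection $1+p^k\mathfrak m\to p^k\mathfrak m$. It is additive on commuting elements.

The group $N_1$ contains a nonabelian solvable subgroup, and hence a nonabelian metabelian subgroup $S$. A maximal abelian subgroup of $S$ containing $[S,S]$ is normal and self-centralizing in $S$. So there are noncommuting $s,t\in N_1$ such that $V=\langle s_j: j\in\Z\rangle$ is abelian. The element $s$ has infinite order, so Lemma \ref{lem:noatom} applies.

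Put $X=\log s$, and let $T$ be the automorphism $Y\mapsto t^{-1}Yt$ of $\mathfrak m$. Then $\log s_j=T^jX$ and $TX\ne X$. Since $T\equiv1\pmod p$, the power $T^j=\exp(j\log T)$ is an analytic function of $j\in\Z_p$.

\emph{Case 1: $TX\notin\Q_pX$.} Take $\zeta=1$. The logarithm embeds $\bar V_k=V/(V\cap N_k)$ in $\mathfrak m/p^k\mathfrak m$. If $\ell\in\Hom(\mathfrak m,\Z_p)$ is Haar distributed, then $v\mapsto\exp(2\pi i\,\ell(\log v)/p^k)$ is a uniformly distributed character of $\bar V_k$. By Lemma \ref{lem:char},
\[
\nu(N_k)=\mathbb P\bigl(\ell(T^jX)\equiv0 \bmod p^k\text{ for some }j\in\Z\bigr).
\]
These numbers decrease to a limit $\beta$.

The vectors $X$ and $(\log T)X$ are linearly independent, since otherwise $TX\in\Q_pX$. Choose $\ell_0$ that vanishes on the first and not on the second. The analytic function $(j,\ell)\mapsto\ell(T^jX)$ vanishes at $(0,\ell_0)$, and its derivative in $j$ at that point is nonzero. By the $p$-adic implicit function theorem, for every $\ell$ in a neighbourhood of $\ell_0$ it has a zero $j\in\Z_p$. As $\Z$ is dense in $\Z_p$, we get $\beta>0$. So (3) fails.

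\emph{Case 2: $TX=uX$ with $u\in\Q_p$.} Then $u\in1+p\Z_p$ and $u\ne1$. Let $p^e$ be the exact power of $p$ dividing $u-1$. Here we use a Liouville type coefficient, as in \cite[Example 13.69]{Lu02}.

The group $\bar V_k$ is cyclic, generated by $s$, and $s_j=s^{u^j}$ in it. Its order $p^h$ runs through all large powers of $p$ as $k$ grows. Let $h>e$ and $n=p^{h-e}$. Modulo $p^h$, the element $u$ has order $n$ and generates the group of residues congruent to $1$ modulo $p^e$.

Put $\omega=\exp(2\pi i/p^e)$. A proportion $p^{-e}$ of the characters $\chi$ of $\bar V_k$ satisfy $\chi(s)^n=\omega$. For such $\chi$, the values $\chi(s_j)$ with $0\le j<n$ are exactly the $n$-th roots of $\omega$. Thus
\[
\prod_{j=0}^{n-1}(\zeta-\chi(s_j))=\zeta^n-\omega .
\]
Apply Lemma \ref{lem:char} with a common multiple of $n$ and the order of $tN_k$. It shows that a proportion at least $p^{-e}$ of the eigenvalues of $A_{N_k}$ have modulus $|\zeta^n-\omega|^{1/n}$.

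By Baire's theorem there is $\zeta$ on the unit circle with $|\zeta^n-\omega|<n^{-n}$ for infinitely many powers $n$ of $p$. For this $\zeta$, Lemma \ref{lem:noatom} shows that (3) fails.

\emph{The integral case.} Let $G\le\GL_d(\Z)$. Take $p=3$, and choose $S$ inside the congruence subgroup of level $15$. Suppose we are in Case 2. Then $X$ is conjugate to $uX$, and $u$ is not a root of unity, so $X$ is nilpotent. Hence $s$ is unipotent and $X$ is a rational matrix. So $u$ is a rational eigenvalue of the automorphism $T$ of $\Mat_d(\Z)$, which forces $u=\pm1$. This is a contradiction. We are therefore in Case 1, and $\nu(N_k)\to\beta>0$.

Let $f\ge2$ be least with $s\not\equiv1\pmod{5^f}$, and put
\[
N_k'=\{g\in N_k: g\equiv1\bmod 5^f\}.
\]
Since $t\equiv1\pmod5$, all $s_j$ are congruent modulo $5^f$. So the image of $V$ modulo $5^f$ has order $5$, and $V/(V\cap N_k')\cong\bar V_k\times\Z/5$. The two factors have coprime orders. Hence a character is trivial on $s_j$ exactly when both of its components are. Lemma \ref{lem:char} gives $\nu(N_k')=\nu(N_k)/5\to\beta/5$, so (2) fails.
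\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The virtually abelian case is Proposition \ref{prop:va}. For large groups, use Theorem \ref{thm:large} with constant sequences $(\alpha_i)$, together with Lemma \ref{lem:noatom}. A finitely generated linear group in characteristic zero embeds in some $\GL_d(\C)$. A virtually polycyclic group embeds in some $\GL_d(\Z)$ by the Auslander--Swan theorem \cite[Chapter 5]{Seg}. So the remaining cases follow from Theorem \ref{thm:linear}, with $a=t$ and $b=ts$.
\end{proof}

\section{Determinants}

\begin{proof}[Proof of Corollary \ref{cor:det}]
(a) Every $B_N=1-2A_N$ is unipotent. By Lemma \ref{lem:circle} and Jensen's formula, $\log\Delta(B)=\int\log|1-2z|\,d\mu_A=\log2$.

(b) Apply Theorem \ref{thm:free} to $A=2x_1-x_2-x_3$. Along the resulting chain, every $B_i=1-A_i$ is unipotent. On the other hand,
\[
B=-2x_1\bigl(1-\tfrac12Y\bigr),\qquad Y=x_1^{-1}+x_1^{-1}x_2+x_1^{-1}x_3 .
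\]
The three summands of $Y$ form a basis of $F$. Haagerup's inequality \cite{Haa} states that an element supported on words of length $n$ has operator norm at most $n+1$ times its $\ell^2$-norm. It gives $\|Y^n\|\le(n+1)3^{n/2}$. So $Y$ has spectral radius at most $\sqrt3<2$, and $B$ is invertible. Moreover,
\[
\log\Delta\bigl(1-\tfrac12Y\bigr)=-\operatorname{Re}\sum_{n\ge1}\frac{\tau(Y^n)}{n2^n}=0 .
\]
Hence $\Delta(B)=2$.

(c) Take the chain of Theorem \ref{thm:large} with all $\alpha_i=1$. The integer $\det B_i$ is odd, and all eigenvalues of $B_i$ have modulus at most $5$. A proportion greater than $1-1/i$ of them equal $1$. Thus $1\le\Delta_{N_i}(B)\le5^{1/i}$. The measure \eqref{eq:km} is rotation invariant, so Jensen's formula and Lemma \ref{lem:noatom} give
\[
\log\Delta(B)=\int\log^+|2z|\,d\mu_A\ge\int\log|2z|\,d\mu_A=\log2 .\qedhere
\]
\end{proof}

\begin{remark}
The argument in (b) also shows that $A=2x_1-x_2-x_3$ is invertible on $\ell^2(F)$. For the chain of Theorem \ref{thm:free}, not a single eigenvalue of any $A_i$ lies in the spectrum of $A$.
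\end{remark}

\end{document}
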